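\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\bangle#1{\langle #1 \rangle}

\begin{document}

\title[Factorially graded rings via binary forms]
{Factorially graded rings of complexity one \\ via binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hausen and Herppich characterized the algebras with a pointed
factorial grading of complexity one by trinomial relations.
We give a short algebraic proof of both directions. Each of them
comes down to showing that a homogeneous component consists of
the binary forms of one degree, multiplied by one fixed element.
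No Cox rings, quotient spaces or Jacobian computations are needed.
\end{abstract}

\maketitle

\section{Statement of the results}

This note gives an elementary proof of the description of
factorially graded rings of complexity one due to Hausen and
Herppich~\cite[Theorems~1.1 and~1.2]{HaHe}.
Let $\KK$ be an algebraically closed field of characteristic zero,
$K$ a finitely generated abelian group and $R = \oplus_K R_w$ a
finitely generated $K$-graded $\KK$-algebra.
A homogeneous nonzero nonunit $p$ is \emph{$K$-prime} if, for
homogeneous $f$ and $g$, the relation $p \mid fg$ forces $p \mid f$
or $p \mid g$.
The grading is \emph{factorial} if all homogeneous nonzero nonunits
are products of $K$-primes. It is \emph{effective} if its
\emph{weights}, the $w$ with $R_w \ne 0$, generate $K$, and
\emph{pointed} if $R_0 = \KK$. An effective grading has
\emph{complexity one} if $\dim(R) = \operatorname{rank}(K)+1$.

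We recall the algebras in question.
Take $r \ge 1$ and a list $A = (a_0, \ldots, a_r)$ of pairwise
linearly independent vectors $a_i = (b_i,c_i) \in \KK^2$.
Let $\mathfrak{n} = (n_0, \ldots, n_r)$ consist of positive integers
with sum $n$, and let $L$ consist of vectors
$l_i = (l_{i1}, \ldots, l_{in_i})$ of positive integers,
$0 \le i \le r$. In the polynomial ring with the $n$ variables
$T_{ij}$, put
$$
T_i^{l_i} := T_{i1}^{l_{i1}} \cdots T_{in_i}^{l_{in_i}},
\qquad
g_i := \det
\begin{pmatrix}
T_i^{l_i} & T_{i+1}^{l_{i+1}} & T_{i+2}^{l_{i+2}} \\
b_i & b_{i+1} & b_{i+2} \\
c_i & c_{i+1} & c_{i+2}
\end{pmatrix}.
$$
The algebra and its grading group are
\begin{align*}
R(A,\mathfrak{n},L)
& := \KK[T_{ij}] \, / \, \bangle{g_0, \ldots, g_{r-2}},
\\
K_0
& := \ZZ^n \, / \,
\{(k_0l_0, \ldots, k_rl_r); \ k_i \in \ZZ, \ k_0 + \ldots + k_r = 0\},
\end{align*}
the degree of a monomial being the class of its exponent vector.
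The subgroup factored out is the row lattice of the matrix $P$
of~\cite{HaHe}. One calls $(A,\mathfrak{n},L)$ \emph{sincere} if
$r \ge 2$ and all $n_il_{ij}$ exceed one. The second condition says
that no $T_i^{l_i}$ is a single variable.

\begin{theorem}
\label{thm:1}
For all data $(A,\mathfrak{n},L)$, the following holds.
\begin{enumerate}
\item
$R(A,\mathfrak{n},L)$ is a normal domain, and its $K_0$-grading is
factorial, effective, pointed and of complexity one.
\item
For sincere data, $R(A,\mathfrak{n},L)$ is a unique factorization
domain precisely when $K_0$ is torsion free.
\end{enumerate}
\end{theorem}

\begin{example}
The vectors $(1,0)$, $(0,1)$, $(1,1)$ and the exponents
$l_0 = l_1 = (2)$, $l_2 = (1,1)$ lead to
$K_0 \cong \ZZ^2 \oplus \ZZ/2\ZZ$ and the single relation
$$
T_{21}T_{22} \ = \ T_{01}^2 + T_{11}^2.
$$
We will see that every homogeneous element is a monomial times a
binary form in $T_{01}^2$ and $T_{11}^2$. Up to scalars, the
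$K_0$-primes are the four variables and the
$T_{01}^2 + \gamma T_{11}^2$ with $\gamma \ne 0,1$.
The factors $T_{01} \pm \sqrt{-1}\,T_{11}$ of $T_{21}T_{22}$ destroy
unique factorization in the ring, but they are not homogeneous.
\end{example}

For the converse, grade $R(A,\mathfrak{n},L)[S_1, \ldots, S_m]$ by
$K_0 \times \ZZ^m$, with the standard basis of $\ZZ^m$ as the degrees
of the new variables.

\begin{theorem}
\label{thm:2}
Let $R$ be a finitely generated $\KK$-domain with a factorial,
effective, pointed $K$-grading of complexity one, whose homogeneous
units are constant. Then $R$ is isomorphic as a graded algebra to some
$R(A,\mathfrak{n},L)[S_1, \ldots, S_m]$. In particular,
$K \cong K_0 \times \ZZ^m$.
\end{theorem}

Normality of $R$, which is assumed in~\cite{HaHe}, is a consequence
here. The condition on the units is tacit in~\cite{HaHe} and explicit
in~\cite{HaWr}; compare also~\cite{FrNa}. It is implied by the
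conclusion and cannot be dropped, as $\KK[x,y,z^{\pm 1}]$ with the
degrees $(1,0)$, $(1,0)$, $(0,1)$ shows.
We do not revisit the applications to Cox rings given
in~\cite[Theorems~1.3 and~1.4]{HaHe}.

The original proof of Theorem~\ref{thm:1} builds a variety with torus
action and computes its Cox ring by means of~\cite{HaSu}.
Later proofs establish normality and $K_0$-primality of the variables
geometrically and then apply Bechtold's localization
criterion~\cite{Be}; see~\cite[Section~3.4.2]{ArDeHaLa}
and~\cite{HaWr}. Our starting point is a normal form for homogeneous
elements. This idea is not new: for $n_0 = \ldots = n_r = 1$ it is
due to Geigle and Lenzing~\cite[Section~1]{GeLe}, and Gaifullin and
Petrov~\cite[Lemma~2.35]{GaPe} use it to reprove graded factoriality
in general. They adjoin one block of variables at a time and determine
the irreducible homogeneous elements at each step.
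We treat all blocks at once, which removes the induction and the
irreducibility checks. The normal form also gives the rest of
Theorem~\ref{thm:1}, so that integrality and normality become
consequences of graded factoriality instead of prerequisites.

The larger simplification concerns Theorem~\ref{thm:2}. The proofs
in~\cite{HaHe,ArDeHaLa,HaWr} follow~\cite{HaSu} and pass through the
Cox ring of a possibly non-separated quotient curve.
Algebraic treatments exist in dimension two, by Mori~\cite{Mo} and
Kussin~\cite{Ku}, and for torsion free $K$, by Freudenburg and
Nagamine~\cite{FrNa}, who use signature sequences. We pick a $K$-prime
that does not span its homogeneous component and count dimensions
modulo this prime. The result is the shape of the components that is
known for the trinomial algebras from~\cite[Prop.~3.5]{ArHaHeLi} and
its proof, now obtained before any presentation is available.

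Beyond basic algebra, we use two classical facts.
First, the integral closure of a reduced finitely generated
$\KK$-algebra $R$ in its total ring of fractions is a finite
$R$-module and a finite product of normal domains; this is Noether's
theorem~\cite[Cor.~13.13]{Ei}, applied to each irreducible component.
Second, a noetherian domain is factorial if its localization at a
multiplicative set generated by prime elements is factorial; this is
Nagata's criterion~\cite[Lemma~2]{Na}.

\section{Proof of the results}

Write $B := \KK[x,y]$ and let $B_d \subseteq B$ be the space of
forms of degree $d$. By a \emph{linear form} we mean a nonzero element
of $B_1$. Given $A$, put $\ell_i := b_ix + c_iy$ and choose a set
$\Lambda$ of representatives, up to scalars, for the linear forms not
proportional to any $\ell_i$. Call a monomial $T^\nu$ in the $T_{ij}$
\emph{reduced} if no $T_i^{l_i}$ divides it in the polynomial ring.

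\begin{proposition}
\label{prop:form}
The algebra $R := R(A,\mathfrak{n},L)$ contains $B$ in such a way that
$T_i^{l_i} = \ell_i$, and the following holds.
\begin{enumerate}
\item
The nonzero homogeneous components of $R$ are the spaces $T^\nu B_d$
with $T^\nu$ reduced and $d \ge 0$. Different pairs $(\nu,d)$ give
different degrees.
\item
The nonzero homogeneous elements of $R$ are listed without repetition
by the finite products
$$
\gamma \, \prod_{i,j} T_{ij}^{k_{ij}}
\prod_{\lambda \in \Lambda} \lambda^{k_\lambda},
\qquad
\gamma \in \KK^*, \quad k_{ij}, k_\lambda \in \ZZ_{\ge 0}.
$$
In particular, the grading is factorial, and the $T_{ij}$ and the
$\lambda \in \Lambda$ are pairwise nonassociated $K_0$-primes.
\end{enumerate}
\end{proposition}

\begin{proof}
Every monomial is uniquely the product of a reduced one and powers of
the $T_i^{l_i}$. So $\KK[T_{ij}]$ is a free module over the polynomial
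ring $C := \KK[T_0^{l_0}, \ldots, T_r^{l_r}]$, with the reduced
monomials as a basis. The kernel of the surjection $C \to B$,
$T_i^{l_i} \mapsto \ell_i$, is generated by the $(r-1)$-dimensional
space of linear relations among the $\ell_i$. The determinants
$g_0, \ldots, g_{r-2}$ are such relations, and they are in echelon
form. Hence they generate the kernel, and
$$
R \ = \ \bigoplus_{T^\nu \text{ reduced}} T^\nu B
$$
is a free $B$-module with the same basis.

The space $T^\nu B_d$ is homogeneous of degree $\deg(T^\nu) + d\mu$,
where $\mu$ is the common degree of the $T_i^{l_i}$. If $(\nu,d)$ and
$(\nu',d')$ give the same degree, then
$$
\nu - \nu' \ = \ (k_0l_0, \ldots, k_rl_r),
\qquad
k_0 + \ldots + k_r \ = \ d'-d
$$
with integers $k_i$. No $k_i$ is positive, as $T^\nu$ is reduced, and
none is negative, as $T^{\nu'}$ is reduced. This proves~(i).

Thus the nonzero homogeneous elements correspond bijectively to the
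pairs of a reduced monomial and a nonzero binary form. Such a form is
uniquely a scalar times a product of powers of the $\ell_i$ and the
$\lambda \in \Lambda$. Merging the powers of the $\ell_i = T_i^{l_i}$
with the reduced monomial produces every monomial exactly once. This
gives the list in~(ii). It says that the nonzero homogeneous elements
form a monoid, namely the product of $\KK^*$ and the free commutative
monoid on the $T_{ij}$ and $\Lambda$. Divisibility in this monoid
agrees with divisibility in $R$, because a cofactor can be replaced by
its homogeneous part of the appropriate degree. The last assertion
follows.
\end{proof}

Next we adapt the usual argument that a factorial ring is normal.
Here and later we use the \emph{positive grading} of
$R(A,\mathfrak{n},L)$, the $\QQ$-grading that assigns
$1/(l_{i1} + \ldots + l_{in_i})$ to $T_{ij}$. Its part of degree zero
is $\KK$, and the other parts sum up to the ideal $\mathfrak{m}$
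generated by the variables.

\begin{proposition}
\label{prop:normal}
The algebra $R := R(A,\mathfrak{n},L)$ is a normal domain.
\end{proposition}

\begin{proof}
The group $H := \operatorname{Hom}(K_0,\KK^*)$ acts on $R$ by
automorphisms, where $t \in H$ multiplies $R_w$ by $t(w)$. Since $\KK$
is algebraically closed of characteristic zero, different $w$ give
different characters of $H$. Hence $H$-stable ideals are homogeneous.
By Proposition~\ref{prop:form}~(ii), no nonzero homogeneous element is
a zero divisor. So the nilradical, being $H$-stable, vanishes.

Let $\overline{R}$ be the integral closure of $R$ in its total ring of
fractions. The action of $H$ extends to $\overline{R}$. The conductor
$\{f \in R; \ f\overline{R} \subseteq R\}$ is nonzero and $H$-stable,
so it contains a homogeneous $f \ne 0$. Then $f\overline{R}$ is an
$H$-stable, hence homogeneous, ideal of $R$. For a homogeneous
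$0 \ne g \in f\overline{R}$, cancel common $K_0$-prime factors to write
$g/f = g'/f'$. An integral equation for this fraction shows that $f'$
divides a power of $g'$. Thus $f'$ is constant and $g \in fR$.
We obtain $f\overline{R} = fR$, so $R = \overline{R}$ is a product of
normal domains.

If $e \in R$ is idempotent, then one of $e$ and $1-e$ lies in
$\mathfrak{m}$. An idempotent in $\mathfrak{m}$ is zero, since squaring
a nonzero element of $\mathfrak{m}$ raises its lowest degree in the
positive grading. So the product has only one factor.
\end{proof}

We restate the condition on the complexity. For a finitely generated
$\KK$-domain $R$ with an effective $K$-grading, let $F$ be the field of
all fractions $f/g$ with $f$ and $g \ne 0$ homogeneous of the same
degree. Choose nonzero homogeneous elements $u_1, \ldots, u_q$ whose
degrees form a basis of $K \otimes \QQ$. They are algebraically
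independent over $F$, as different monomials in them have different
degrees. Moreover, every homogeneous element has a positive power in
$F[u_1^{\pm 1}, \ldots, u_q^{\pm 1}]$. Therefore
\begin{equation}
\label{eq:dim}
\dim(R) \ = \ \operatorname{rank}(K) + \operatorname{trdeg}_\KK(F).
\end{equation}
The following proposition is the heart of the converse. It finds the
binary forms inside an abstractly given algebra. We call a nonzero
$f \in R_w$ \emph{rigid} if $R_w = \KK f$.

\begin{proposition}
\label{prop:pencil}
Let $R$ be as in Theorem~\ref{thm:2}.
\begin{enumerate}
\item
Up to scalars, $R$ has infinitely many $K$-primes, but only finitely
many rigid ones.
\item
Let $x \in R_\mu$ be a $K$-prime which is not rigid and take
$y \in R_\mu \setminus \KK x$. Then $B = \KK[x,y] \subseteq R$ is a
polynomial ring, and every $R_w \ne 0$ equals $hB_d$ for some rigid
$h$ and some $d \ge 0$.
\end{enumerate}
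\end{proposition}

\begin{proof}
By~\eqref{eq:dim}, the field $F$ has transcendence degree one. Write a
nonconstant element of $F$ as $f/g$ with coprime homogeneous $f$ and
$g$. The $f - \gamma g$ with $\gamma \in \KK$ are pairwise coprime
nonzero nonunits, so there are infinitely many nonassociated
$K$-primes. On the other hand, $R$ is generated by finitely many
$K$-primes, and each $R_w$ is spanned by monomials in them. A rigid
$K$-prime is proportional to such a monomial and hence to one of the
generators. This proves~(i).

We turn to~(ii). A nonzero binary form splits into linear factors and
thus does not vanish at $(x,y)$. Moreover, $\mu$ has infinite order,
because $R_0 = \KK$ and $x$ is not a unit. So $B$ is a polynomial ring.
From $R_0 = \KK$ we also see that $x$ does not divide $y$. We claim
\begin{equation}
\label{eq:step}
\dim (R_w / xR_{w-\mu}) \ \le \ 1
\qquad \text{for all } w \in K.
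\end{equation}
Let $f,g \in R_w$ be nonzero. The elements $x/y$ and $f/g$ of $F$
satisfy an equation $\Phi(x/y,f/g) = 0$ with $0 \ne \Phi \in \KK[U,V]$.
After dividing by a power of $U$, we have $\Phi(0,V) \ne 0$.
Clear denominators and reduce modulo $x$. This gives
$x \mid y^e \, \Psi(f,g)$ for some $e \ge 0$ and a nonzero binary form
$\Psi$. As $\Psi$ splits and $x$ is $K$-prime, $x$ divides a nontrivial
linear combination of $f$ and $g$. This is~\eqref{eq:step}.

Now let $R_w \ne 0$. Finitely many elements of $R_w$ generate the ideal
$\bangle{R_w}$, and they span $R_w$ over $R_0 = \KK$. So $R_w$ has
finite dimension. For $d \ge 0$, any nonzero $h \in R_{w-d\mu}$ gives a
subspace $hB_d \subseteq R_w$ of dimension $d+1$. Thus we can choose
such an $h$ with $d$ maximal. Then $R_{w-(d+1)\mu} = 0$, and
\eqref{eq:step} yields $\dim(R_{w-d\mu}) = 1$ and, step by step,
$\dim(R_w) \le d+1$. Hence $h$ is rigid and $R_w = hB_d$.
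\end{proof}

The two theorems now follow quickly. That a factorial grading by a
torsion free group forces unique factorization is a result of
Anderson~\cite{An}; we include the short standard argument.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Propositions~\ref{prop:form} and~\ref{prop:normal}, the algebra
$R := R(A,\mathfrak{n},L)$ is a factorially graded normal domain. The
degrees of the variables generate $K_0$.
Proposition~\ref{prop:form}~(i) gives $R_0 = \KK$ and $F = \KK(x/y)$,
so the complexity is one by~\eqref{eq:dim}. This proves~(i).

Suppose that $K_0 \cong \ZZ^q$ and order it lexicographically. For a
$K_0$-prime $f$, products of nonzero homogeneous elements of
$R/\bangle{f}$ are nonzero. Comparing leading terms, we see that
$R/\bangle{f}$ is a domain, so $f$ is prime. Inverting all $K_0$-primes
turns $R$ into the Laurent polynomial ring
$F[u_1^{\pm 1}, \ldots, u_q^{\pm 1}]$, where the $u_k$ are Laurent
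monomials in the $T_{ij}$ whose degrees form a basis of $K_0$.
By Nagata's criterion, $R$ is factorial.

Suppose now that the data are sincere and that the class of
$\nu \in \ZZ^n$ in $K_0$ has prime order $p$. Then
$p\nu = (k_0l_0, \ldots, k_rl_r)$, where the $k_i$ sum up to zero and
are not all divisible by $p$. Thus at least two of them are prime to
$p$, say $k_i$ and $k_j$, and $p$ divides $l_i$ and $l_j$.
This means $\ell_i = u^p$ and $\ell_j = v^p$ with the reduced monomials
$u := T_i^{l_i/p}$ and $v := T_j^{l_j/p}$. Since $r \ge 2$, there is a
third index $s$, and
$$
T_s^{l_s} \ = \ \alpha u^p + \beta v^p
\ = \ \alpha \, (u - \gamma_1 v) \cdots (u - \gamma_p v)
$$
holds with $\alpha,\beta,\gamma_k \in \KK^*$.
By Proposition~\ref{prop:form}, the elements $u$ and $v$ have different
degrees and $T_{s1}$ does not divide $u$. Hence the homogeneous ideal
$\bangle{T_{s1}}$ contains no $u - \gamma_k v$, and $T_{s1}$ is not
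prime. However, $T_{s1}$ is irreducible. Indeed, as $R$ is a domain,
the factors of $T_{s1}$ are homogeneous for the positive grading, so
each of them is constant or lies in $\mathfrak{m}$. But
$T_{s1} \notin \mathfrak{m}^2$, because the relations of sincere data
have no linear terms. Thus $R$ is not factorial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Take $B = \KK[x,y] \subseteq R$ from Proposition~\ref{prop:pencil}.
Every nonzero homogeneous element is a rigid element times a product of
linear forms. So every $K$-prime is either rigid or a linear form.
Two nonproportional linear forms are coprime in $R$, because their span
contains the coprime elements $x$ and $y$. Consequently, a linear form
which is not $K$-prime has only rigid $K$-prime factors, and by
Proposition~\ref{prop:pencil}~(i) there are only finitely many such
forms up to scalars.

Choose pairwise nonproportional linear forms $\ell_0, \ldots, \ell_r$,
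with $r \ge 1$, which include all of these up to scalars. After
rescaling the $\ell_i$, we have factorizations
$$
\ell_i \ = \ b_ix + c_iy
\ = \ t_{i1}^{l_{i1}} \cdots t_{in_i}^{l_{in_i}}
$$
with pairwise nonassociated $K$-primes $t_{ij}$. They define data
$(A,\mathfrak{n},L)$, and we choose $\Lambda$ as before. Let
$s_1, \ldots, s_m$ represent the rigid $K$-primes not associated to any
$t_{ij}$. Then the $t_{ij}$, the $s_k$ and the $\lambda \in \Lambda$
represent each $K$-prime of $R$ exactly once. Consider
$$
\varphi \colon
R' := R(A,\mathfrak{n},L)[S_1, \ldots, S_m] \ \to \ R,
\qquad
T_{ij} \mapsto t_{ij}, \quad S_k \mapsto s_k.
$$
As $T_i^{l_i}$ goes to $\ell_i$, this homomorphism is well defined and
is the identity on $B$. Since all $\ell_i$ have degree $\mu$, it is
graded with respect to a homomorphism
$\psi \colon K_0 \times \ZZ^m \to K$.
The homogeneous elements of $R'$ are those of $R(A,\mathfrak{n},L)$
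times monomials in the $S_k$. Comparing our list of $K$-primes with
Proposition~\ref{prop:form}~(ii), we see that $\varphi$ maps the
nonzero homogeneous elements of $R'$ bijectively onto those of $R$.
In particular, $\varphi$ is surjective, and so is $\psi$, because the
$K$-grading is effective.

It remains to show that $\psi$ is injective, for then $\varphi$ is
injective as well. Write a component $R_w \ne 0$ as $hB_d$ and take the
homogeneous $h' \in R'$ with $\varphi(h') = h$. Then
$R_w = \varphi(h'B_d)$. By the above bijection, every homogeneous
element of $R'$ that maps into $R_w$ lies in $h'B_d$. So only one
weight of $R'$ is mapped to $w$, and $\psi$ is injective on the weights
of $R'$. Every element of $K_0 \times \ZZ^m$ is a difference of two
weights, and hence $\psi$ is injective.
\end{proof}

\begin{remark}
The characteristic enters only through Proposition~\ref{prop:normal},
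which the proof of Theorem~\ref{thm:2} does not use. So
Theorem~\ref{thm:2} holds over every algebraically closed field.
Proposition~\ref{prop:normal} does not: in characteristic $p$, the
trinomial $T_{01}^p + T_{11}^p + T_{21}^p$ is a $p$-th power.
\end{remark}

\end{document}
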